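\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ov}{\overline}
\newcommand{\db}{\overline{\partial}}
\newcommand{\sh}{\mathsf{h}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Family Bergman kernels without fiberwise positivity}
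\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Zhang expanded the curvature kernel of the direct image of $L^p\otimes E$ for a smooth, fiberwise positive metric on $L$. We treat an arbitrary smooth metric on a fiberwise ample $L$. The expansion holds with all derivatives on the bulk of the equilibrium envelope, its coefficients are given by one closed formula, and the kernel decays exponentially off the contact set. For continuous plurisubharmonic metrics, with an adjoint twist or with strictly positive curvature current, the kernel converges to the Bedford--Taylor Monge--Amp\`ere current.
\end{abstract}

\maketitle

\begin{center}
{\Large Noyaux de Bergman en famille sans positivit\'e}
\end{center}
\vskip 3mm
{\bf R\'esum\'e}. Le d\'eveloppement de Ma et Zhang est \'etendu aux m\'etriques lisses de courbure quelconque, et son terme dominant aux m\'etriques plurisousharmoniques continues.
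\vskip 5mm

Consider a proper holomorphic submersion $\pi:W\to S$ of complex manifolds, with fiber $X$ of dimension $n\geq1$, and put $q=\dim_\bC S$.

We fix on $W$ a holomorphic line bundle $L$, a holomorphic vector bundle $E$, Hermitian metrics $h^L,h^E$, and a fiberwise volume form $dv_X$. These data are smooth, except in Theorem \ref{t2}, where $h^L$ is only continuous. We write $h^L=e^{-\varphi}$ in local holomorphic frames, identify the metric with its weight $\varphi$, and put
\begin{equation}
\omega=dd^c\varphi,\qquad dd^c=\tfrac{\sqrt{-1}}{2\pi}\partial\db .
\end{equation}

Our standing hypothesis is that \emph{$L$ is ample on each fiber}. It involves no condition on the metric. Locally on $S$ and for $p$ large, the spaces $H^0(X_s,L^p\otimes E)$ are the fibers of a holomorphic vector bundle $H_p$. Its $L^2$ metric has a Chern connection $\nabla^{H_p}$, with curvature $R^{H_p}$. We denote by $P_p$ the fiberwise orthogonal projection onto $H_p$, and by $T_f=P_pfP_p$ the Toeplitz operator with symbol $f$. All kernels are taken with respect to $dv_X$.

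The Grothendieck--Riemann--Roch formula gives
\begin{equation}\label{grr}
c_1(H_p)=\frac{\rk E}{(n+1)!}\,\pi_*\big(c_1(L)^{n+1}\big)\,p^{n+1}+\cO(p^n).
\end{equation}
Suppose for a moment that $\omega|_X>0$ everywhere. Then $P_p(x,x)$ has a full asymptotic expansion, by work of Tian, Catlin and Zelditch (see \cite{MM07}). Ma and Zhang \cite{MZ07} found the corresponding local form of \eqref{grr}: the curvature kernel has a full expansion, and they computed its first two coefficients. In \cite{MZ23} they gave the proofs and showed that the curvature, divided by $p$, is a Toeplitz operator. Related expansions are due to Berndtsson \cite{Be09b} for products, to Wan and Zhang \cite{WZ} for the trace of the curvature, and to Engli\v s and Zhang \cite{EZ} for domains. Finski \cite{F} applied the theorem to the Wess--Zumino--Witten equation. All these expansions require a smooth metric that is positive along the whole fiber.

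On a single fiber more is known. Berman \cite{B09} expanded $P_p(x,x)$ in the bulk for an arbitrary smooth metric, and \cite{HM}, \cite{C} treat semipositive metrics. The leading term for continuous metrics is found in \cite{BB}, \cite{BBW}. These results do not give the curvature, which involves two derivatives in $s$ and an integration over the entire fiber. Moreover the spectral gap on which \cite{MZ23} relies can already fail for semipositive metrics \cite{Dn}. In this note we obtain the curvature asymptotics in both settings. To our knowledge, neither has been treated before.

To state the results, define the fiberwise equilibrium envelope $v:W\to\bR$ by
\begin{equation}\label{v}
v|_{X_s}=\sup\{w:\ w\text{ is $\omega$-psh on }X_s,\ w\leq0\},
\end{equation}
where psh stands for plurisubharmonic. The \emph{bulk} $\cB$ is the set of $x\in W$ such that $\omega|_X>0$ at $x$ and $v=0$ near $x$ in $X_{\pi(x)}$. If $\omega|_X\geq0$, then $v=0$ and $\cB=\{\omega^n|_X>0\}$. If $\omega|_X>0$, then $\cB=W$.

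For a smooth section $\kappa$ of $\pi^*T^*_\bR S\otimes\End(E)$, let $R_p$ be the curvature of the connection
\begin{equation}\label{conn}
\nabla^{H_p}+T_\kappa .
\end{equation}
This covers the connections of \cite{MZ07}. Indeed, choose a complex splitting $TW=T^HW\oplus TX$, with lifts $U\mapsto U^H$, and put $\mathbf k(U)=\frac12(\mathcal L_{U^H}dv_X)/dv_X$. Differentiating the $L^2$ product of holomorphic sections gives
\begin{equation}\label{D}
\nabla^{H_p}_U+T_{\kappa(U)}=P_pD_UP_p,\qquad
D_U=\nabla^{L^p\otimes E}_{U^H}+2\mathbf k^{1,0}(U)+\kappa(U).
\end{equation}
So the connections $\nabla^{H^0(X,L^p\otimes E)}$ and $\nabla^{\Ker(D_p)}$ of \cite{MZ07} correspond to $\kappa=-2\mathbf k^{1,0}$ and $\kappa=\mathbf k^{0,1}-\mathbf k^{1,0}$.

We express the coefficients through the Toeplitz calculus of one fiber (\cite[Chapter 7]{MM07}, \cite{MM12}). On a compact manifold with $\omega>0$, for smooth sections $f,g$ of $\End(E)$,
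\begin{equation}\label{JQ}
T_f(x,x)\sim\sum_{r\geq0}p^{n-r}J_r(f),\qquad
(T_fT_g-T_{fg})(x,x)\sim\sum_{r\geq1}p^{n-r}Q_r(f,g).
\end{equation}
These expansions are uniform in $x$ and in compact smooth families of data. The $J_r$ are differential operators and the $Q_r$ are bidifferential operators, with coefficients universal in the jets of the data. They are therefore defined wherever $\omega|_X>0$. For scalar $f,g$, with $(\varphi^{\bar kj})$ the inverse of the fiberwise Hessian and $\nu=\omega^n|_X/(n!\,dv_X)$,
\begin{equation}\label{J0}
J_0(f)=\nu f,\qquad Q_1(f,g)=-\nu\,\varphi^{\bar kj}\,\partial_jf\,\db_kg .
\end{equation}
(One reduces to $\nu=1$ by replacing $h^E$ with $\nu^{-1}h^E$.) We put $J_{-1}=0$ and $Q_{-1}=Q_0=0$. For forms $\alpha,\beta$ on $S$ we put $J_r(f\alpha)=J_r(f)\alpha$ and $Q_r(f\alpha,g\beta)=Q_r(f,g)\,\alpha\wedge\beta$.

Take holomorphic coordinates $(s,z)$ with $\pi(s,z)=s$, and holomorphic frames of $L$ and $E$. Write $h^E\,dv_X=\sh\,d\lambda(z)$, where $d\lambda$ is Lebesgue measure and $\sh$ is a Hermitian matrix. With $d_S=\partial_S+\db_S$ the differential in $s$, set
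\begin{equation}
a=\kappa+\sh^{-1}\partial_S\sh,\qquad a'=\kappa-\sh^{-1}\db_S\sh .
\end{equation}
Finally, $(\omega^{n+1})^{(2)}$ denotes the component of $\omega^{n+1}$ of degree $2$ on $S$ and $2n$ on $X$. It does not depend on $T^HW$.

\begin{thm}\label{t1}
Let $h^L$ be any smooth metric. Then $v$ is continuous, $\cB$ is open in $W$, and the following hold for $p$ large.

{\rm(i)} For every compact $K\subset\cB$ and all $k,l\in\bN$, there is $C>0$ such that
\begin{equation}\label{exp}
\Big|\frac1{p^{n+1}}R_p(x,x)-\sum_{r=0}^kb_{2,r}(x)p^{-r}\Big|_{\cC^l(K)}\leq C\,p^{-k-1},
\end{equation}
with derivatives taken in all directions of $W$. For every $r\geq0$,
\begin{equation}\label{coef}
\begin{split}
b_{2,r}={}&J_r(\partial_S\db_S\varphi)+J_{r-1}(d_Sa+a\wedge a)-Q_{r+1}(\db_S\varphi,\partial_S\varphi)\\
&+Q_r(\db_S\varphi,a)-Q_r(a',\partial_S\varphi)+Q_{r-1}(a',a).
\end{split}
\end{equation}
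In particular,
\begin{equation}\label{b0}
\frac{\sqrt{-1}}{2\pi}\,b_{2,0}=\frac{(\omega^{n+1})^{(2)}}{(n+1)!\,dv_X}\,\Id_E .
\end{equation}

{\rm(ii)} For every compact $K\subset W$ and $l\in\bN$, there are $C,N>0$ such that
\begin{equation}\label{decay}
|\nabla^lR_p(x,x)|\leq C\,p^N e^{pv(x)}\qquad(x\in K).
\end{equation}
\end{thm}

When $\omega|_X>0$, part (i) is the expansion of Ma and Zhang, with all its coefficients given by \eqref{coef}. In general the set $\cB$ is optimal in the following sense. Suppose that $\omega|_X>0$ and $b_{2,0}\neq0$ at a point $x\notin\cB$. Then points with $v<0$ accumulate at $x$, so by (ii) the expansion fails on every neighborhood of $x$. The final Remark shows that \eqref{b0} can also fail at degenerate points of a fiberwise semipositive metric.

Ma and Zhang proposed the curvature kernel as an approximation of the Monge--Amp\`ere operator, with geodesics of K\"ahler metrics in mind. Such geodesics are in general neither smooth nor fiberwise positive, and our second theorem applies to them. Give $F=E\otimes K_{W/S}^{-1}$ the metric induced by $h^E$ and $dv_X$. For continuous $h^L$, define $R^{H_p}=\db(G^{-1}\partial G)$, where $G$ is the matrix of the $L^2$ metric in a holomorphic frame.

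\begin{thm}\label{t2}
Let $h^L$ be continuous. Suppose that, locally on $S$, there is a smooth function $\rho$ for which one of the following holds:
\begin{itemize}
\item[(a)] $\omega+\pi^*dd^c\rho$ is a K\"ahler current, and $E$ is arbitrary;
\item[(b)] $\omega+\pi^*dd^c\rho\geq0$, and $F$ is Nakano semipositive (for instance trivial).
\end{itemize}
Then, locally on $S$ and for $p$ large, $R^{H_p}$ is a well-defined current with measure coefficients. For every $\chi\in\cC^0(W)$,
\begin{equation}\label{weak}
\frac{\sqrt{-1}}{2\pi p^{n+1}}\Tr\big[T_\chi R^{H_p}\big]\longrightarrow
\frac{\rk E}{(n+1)!}\,\pi_*\big(\chi\,\omega^{n+1}\big)
\end{equation}
weakly in the sense of measures, where $\omega^{n+1}$ is the Bedford--Taylor product.
\end{thm}

For smooth metrics, $\Tr[T_\chi R^{H_p}]=\int_X\chi\Tr_ER^{H_p}(x,x)\,dv_X$. Thus \eqref{weak} is the weak convergence, on $W$, of the $E$-trace of the curvature kernel. The case $\chi=1$ concerns only $\det H_p$ and follows from \cite{BB}.

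The main point in the proof of Theorem \ref{t1} is that all $s$-derivatives of $P_p$ grow polynomially in $p$, although there is no spectral gap. We obtain this by extending sections to tubes of polynomially small radius. Interpolation then turns fiberwise localization into localization in the family. This reduces the problem to a product $S\times\bP^n$, where the curvature is a finite expression in Toeplitz operators.

For Theorem \ref{t2} we adapt the variational method of \cite{BB}, \cite{BBW}, with Donaldson's functional of $H_p$ in place of the volume of $L^2$ balls. The analogy between that functional and the Monge--Amp\`ere energy of a fibration appears in \cite{FLW}.

\medskip
{\it Notation and the $L^2$ estimate.}
Everything is local on $S$. We take $S$ to be a ball, which we shrink freely, and we may assume the fibers connected. Extend a positive metric from the central fiber and add a large multiple of $|s|^2$. This gives a smooth metric $\varphi_0$ on $L$ such that $\omega_0=dd^c\varphi_0$ is K\"ahler on $W$. We normalize it by $v_0:=\varphi_0-\varphi\leq0$. Then $v_0\leq v\leq0$, and $v$ is $\omega$-psh on each fiber.

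Choose finitely many charts $U_i^4$, $i\geq1$, where $U_i^t=S\times\{|z|<t\}$, such that $L$ and $E$ are trivial on $U_i^4$ and the $U_i^1$ cover $W$. Let $\varphi_i$ be the weight of $h^L$ on $U_i^4$. We arrange that all data and transition maps extend smoothly to the closures. Constants are independent of $s$ and $p$.

Let $Y$ be a fiber, or the preimage of a ball in $S$. It is K\"ahler and weakly pseudoconvex. The H\"ormander--Demailly theorem \cite[Th\'eor\`eme 5.1]{De} gives a constant $m_0$, depending only on the curvatures of $E$ and $\omega_0$, with the following property. Suppose that $\Psi$ is quasi-psh on $Y$ and that $p\omega+dd^c\Psi\geq(m_0+\theta)\omega_0$ for a continuous function $\theta\geq1$. Then every $\db$-closed $(0,1)$-form $g$ with values in $L^p\otimes E$ is of the form $\db\sigma$, with
\begin{equation}\label{H}
\int_Y|\sigma|^2e^{-\Psi}\leq C\int_Y\theta^{-1}|g|^2e^{-\Psi},
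\end{equation}
provided the right side is finite.

\medskip
{\it The envelope.}
On one fiber, $v$ is $\cC^{1,1}$ by \cite{B09}. We need a modulus of continuity on $W$, and we obtain it from the gluing method of \cite{BK}.

\begin{lem}\label{glue}
Let $Y$ be as above and $\varepsilon>0$. Let $w_i$ be bounded $\omega$-psh functions on $U_i^2\cap Y$ with $|w_i-w_j|\leq\varepsilon$ on overlaps. Then there is a quasi-psh function $w$ on $Y$ with $|w-w_i|\leq\varepsilon$ and $\omega+dd^cw\geq-C_0\varepsilon\omega_0$. If $Y$ is a fiber and all $w_i\leq\varepsilon$, then $w_i\leq v+C_1\varepsilon$. The constants $C_0,C_1$ depend only on the data.
\end{lem}

\begin{proof}
Take a smooth function $\tau(z)\in[-2,0]$, equal to $0$ for $|z|\leq1$ and to $-2$ for $|z|\geq3/2$. Let $\tau_i$ be this function in the $i$-th chart, and put $w=\max_i(w_i+\varepsilon\tau_i)$. An index with $|z|>3/2$ never realizes the maximum, and the first assertion follows. Under the additional hypothesis, $(w-\varepsilon+C_0\varepsilon v_0)/(1+C_0\varepsilon)$ is $\omega$-psh and nonpositive, hence at most $v$. This gives the second assertion with $C_1=2+C_0\sup|v_0|$.
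\end{proof}

\begin{lem}\label{holder}
The function $v$ is $\gamma$-H\"older on $W$ for some $\gamma\in(0,1)$, and $\cB$ is open. For small $\delta$, each tube $Y=\pi^{-1}\{|s-s_0|<\delta\}$ carries a quasi-psh function $w$ with
\begin{equation}\label{tube}
|w-v|\leq C\delta^\gamma,\qquad \omega+dd^cw\geq-C\delta^\gamma\omega_0 .
\end{equation}
\end{lem}

\begin{proof}
First fix $s$. Put $u_i=\varphi_i+v$ and, for $0<\delta\leq1$,
\[
u_i^\delta(z)=\sup_{|z'-z|\leq\delta}u_i(z'),\qquad M(\delta)=\max_i\sup_{|z|<2}(u_i^\delta-u_i).
\]
The function $u_i^\delta$ is psh in $z$, and convex and increasing in $\log\delta$. So $w_i=u_i^\delta-\varphi_i$ is $\omega$-psh, and $w_i\leq C\delta$. There is $A>1$ such that, at points of $U_i^2\cap U_j^2$ and for small $\delta$, the $\delta$-ball of the $j$-th chart lies in the $A\delta$-ball of the $i$-th chart. For an integer $k\geq1$ with $A^k\delta\leq1$, convexity gives
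\[
w_j-w_i\leq u_i^{A\delta}-u_i^\delta+C\delta\leq k^{-1}M(A^k\delta)+C\delta .
\]
Fix $k\geq2C_1$. Lemma \ref{glue} yields $M(\delta)\leq\frac12M(A^k\delta)+C\delta$. Since $M$ is bounded, iteration gives $M(\delta)\leq C\delta^\gamma$ for any $\gamma\in(0,1)$ with $A^{k\gamma}<2$. Thus $v$ is $\gamma$-H\"older on the fibers, uniformly in $s$.

Now put $w_i(s,z)=u_i(s_0,z)-\varphi_i(s,z)$, which is $\omega$-psh on $U_i^2$. The projections of a point to $X_{s_0}$ in two charts are at distance $\cO(|s-s_0|)$. Hence $|w_i-w_j|\leq C|s-s_0|^\gamma$, and also $w_i\leq C|s-s_0|$. Lemma \ref{glue} on $X_s$ gives $v(s_0,z)\leq v(s,z)+C|s-s_0|^\gamma$. By symmetry $v$ is H\"older on $W$. Lemma \ref{glue} on the tube then gives \eqref{tube}.

Let $x\in\cB\cap X_{s_0}$. Take a closed coordinate ball $\Delta\subset X_{s_0}$ around $x$ on which $v=0$ and $\omega|_X>0$. Take a cutoff $0\leq\zeta(z)\leq1$, supported in its interior and equal to $1$ near $x$. Fix $\eta>0$ small. For $s$ near $s_0$, the function $\eta(\zeta-1)$ is $\omega$-psh on $\{s\}\times\Delta$, and $v>-\eta$ there. So $\max(v,\eta(\zeta-1))$, extended by $v$, competes in \eqref{v}. Hence $v=0$ near $x$ in $W$, and $\cB$ is open.
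\end{proof}

{\it Polynomial bounds and localization.}
Kernels are sections over $W\times_SW$, and $\nabla^l$ denotes covariant derivatives in all directions, including those of $S$.

\begin{prop}\label{poly}
For each $l$ there are $C,N$ such that
\[
|\nabla^lP_p(x,y)|\leq Cp^Ne^{p(v(x)+v(y))/2}\qquad\text{on }W\times_SW.
\]
\end{prop}

\begin{proof}
Fix $s_0$ and $u\in H_{p,s_0}$ of norm one. The mean value inequality on balls of radius $1/p$ gives $|u|^2\leq Cp^{2n}$. Also $dd^c\log|u|^2\geq-p\omega-C\omega_0$. So the function $(\log|u|^2-\log(Cp^{2n})+Cv_0)/(p+C)$ competes in \eqref{v}, and
\begin{equation}\label{BW}
|u|^2\leq C'p^{2n}e^{pv}.
\end{equation}

We extend $u$ to the tube $Y$ of radius $\delta=p^{-1/\gamma}$ around $X_{s_0}$. The functions $p\varphi_i$ and $pv$ oscillate by $\cO(1)$ on sets of diameter $\cO(\delta)$. Let $u^{(i)}$ be the holomorphic section on $U_i^4\cap Y$ whose components are those of $u$, independent of $s$. It satisfies \eqref{BW} with a larger constant. As $u^{(i)}=u^{(j)}$ for $s=s_0$, the Schwarz lemma in $s$ gives
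\begin{equation}\label{schwarz}
|u^{(i)}-u^{(j)}|^2\leq Cp^{2n}\delta^{-2}|s-s_0|^2e^{pv}\qquad\text{on }U_i^2\cap U_j^2\cap Y .
\end{equation}
Let $(\chi_i)$ be a fixed partition of unity subordinate to $(U_i^2)$, and put $\tilde u=\sum\chi_iu^{(i)}$. On $U_j^2$ we have $\db\tilde u=\sum_i\db\chi_i\,(u^{(i)}-u^{(j)})$, so $\db\tilde u$ also obeys the bound \eqref{schwarz}.

With $w$ from \eqref{tube}, set
\[
\Psi=(p-m)w+mv_0+q\log|s-s_0|^2 .
\]
Since $p\delta^\gamma=1$, we have $p\omega+dd^c\Psi\geq(m-C)\omega_0$ with $C$ independent of $m$. Fix $m\geq C+m_0+1$. Then $\Psi=pv+q\log|s-s_0|^2+\cO(1)$. By \eqref{H} there is $\sigma$ with $\db\sigma=\db\tilde u$ and
\[
\int_Y|\sigma|^2e^{-\Psi}\leq Cp^{2n}\delta^{-2}\int_{|s-s_0|<\delta}|s-s_0|^{2-2q}\,d\lambda(s)\leq C'p^{2n}.
\]
The section $\sigma$ is smooth. It vanishes on $X_{s_0}$, because $|s-s_0|^{-2q}$ is not integrable. Thus $\hat u=\tilde u-\sigma$ is a holomorphic extension of $u$, with $\int_Y|\hat u|^2e^{-pv}\leq Cp^{2n}$. Cauchy's inequalities on balls of radius $\delta/2$ give
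\begin{equation}\label{jets}
|\nabla^l\hat u|\leq C_lp^{N_l}e^{pv/2}\qquad\text{at the points of }X_{s_0}.
\end{equation}

Apply this to an orthonormal basis of $H_{p,s_0}$, which has $\cO(p^n)$ elements. The extensions $\hat u_\alpha$ form a frame of $H_p$ near $s_0$, and their Gram matrix satisfies $G(s_0)=\Id$. By \eqref{jets} and $v\leq0$, every derivative of $G$ at $s_0$ is polynomially bounded in $p$. The same then holds for $G^{-1}$. It remains to differentiate $P_p(x,y)=\sum\hat u_\alpha(x)(G^{-1})_{\alpha\beta}\hat u_\beta(y)^*$ at $s_0$.
\end{proof}

Call a sequence of smooth kernels or sections \emph{tempered} if each derivative is locally uniformly bounded by some power of $p$. Call it \emph{negligible} if each derivative is locally uniformly $\cO(p^{-\infty})$. In unitary frames, ordinary and covariant derivatives give the same notions.

A tempered sequence that is locally uniformly $\cO(p^{-\infty})$ is negligible. To see this, multiply by a cutoff and apply $|f|_{\cC^{l+1}}^2\leq C|f|_{\cC^l}|f|_{\cC^{l+2}}$ inductively. For a tempered kernel $A_p$, it even suffices that the localized operators have norm $\cO(p^{-\infty})$, uniformly in $s$. Indeed, testing on bump functions of radius $p^{-j}$ gives $|A_p(x,y)|\leq Cp^{2nj}\cO(p^{-\infty})+Cp^{N-j}$ for every $j$.

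\begin{prop}\label{loc}
{\rm(a)} The kernel $P_p(x,y)$ is negligible on $\{x\in\cB,\ y\neq x\}$.

{\rm(b)} Let $P_p'$ be the projection for a second family over $S$ satisfying the standing hypothesis. Suppose that the two families, with their bundles, metrics and volume forms, are identified on an open set $\Omega$ contained in both bulks. Then $P_p-P'_p$ is negligible on $\Omega\times_S\Omega$.
\end{prop}

\begin{proof}
By Proposition \ref{poly}, it suffices to bound operator norms on each fiber. Let $K\subset\cB$ be compact, and let $\xi$ be a smooth real function on $W$ with $\supp d\xi\subset K$. Put $f=\varepsilon\sqrt p\,\xi$, with $0\leq\varepsilon\leq1$. Choose a cutoff $0\leq\zeta\leq1$, compactly supported in $\cB$ and equal to $1$ on $K$. On each fiber $\omega+dd^cv\geq2c\zeta\omega_0$ for some $c>0$. So for $m=m_0+1$ and $p$ large, the weight $\Psi=(p-m)v+mv_0-2f$ satisfies
\[
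p\omega+dd^c\Psi\geq(m+cp\zeta)\omega_0 .
\]
Moreover $e^{-\Psi}\geq e^{2f}$ everywhere, and $e^{-\Psi}\leq Ce^{2f}$ on $K$. By \eqref{H}, every smooth section $\sigma$ on $X_s$ with $\supp\db\sigma\subset K$ satisfies
\begin{equation}\label{dist}
\inf_{u\in H_{p,s}}\|e^f(\sigma-u)\|\leq Cp^{-1/2}\|e^f\db\sigma\|,
\end{equation}
with $C$ independent of $\varepsilon$.

We now use the twisting argument of \cite{BC}. Let $u=P_pg$ and $u'=(1-P_p)(e^{2f}u)$. The section $\sigma=e^{-2f}u'$ is orthogonal to $H_{p,s}$ for the weight $e^{2f}$, and $\db\sigma=2(u-e^{-2f}u')\db f$. So \eqref{dist} gives
\[
\|e^{-f}u'\|\leq C\varepsilon\big(\|e^fu\|+\|e^{-f}u'\|\big).
\]
Fix $\varepsilon>0$ with $C\varepsilon\leq1/2$. Then $\|e^{-f}u'\|\leq\|e^fu\|$, and
\[
\|e^fu\|^2=\langle e^{2f}u-u',g\rangle\leq2\|e^fu\|\,\|e^fg\| .
\]
Hence $\|e^fP_pe^{-f}\|\leq2$. Let $\chi_1,\chi_2$ be cutoffs with disjoint supports and $\supp\chi_1\Subset\cB$. Choose $\xi=0$ on $\supp\chi_1$, and $\xi=1$ on $\supp\chi_2$ and outside a compact subset of $\cB$. We get
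\begin{equation}\label{off}
\|\chi_1P_p\chi_2\|=\|\chi_2P_p\chi_1\|\leq Ce^{-\varepsilon\sqrt p},
\end{equation}
which proves (a).

For (b), take real $\chi_1,\chi\in\cC_c^\infty(\Omega)$ with $\chi=1$ near $\supp\chi_1$. By \eqref{off}, $\|\db(\chi P_p\chi_1g)\|=\cO(p^{-\infty})\|g\|$. Estimate \eqref{dist} for the second family, with $f=0$, gives $(1-P_p')\chi P_p\chi_1=\cO(p^{-\infty})$. Therefore
\[
\chi_1P_p\chi_1=\chi_1P_p'\chi P_p\chi_1+\cO(p^{-\infty}).
\]
Exchanging the two families and taking adjoints gives the same expression for $\chi_1P_p'\chi_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The first assertions are in Lemma \ref{holder}. Let $U,V$ be coordinate vector fields on $S$. From \eqref{D} and $P_p[D_U,P_p]P_p=0$ we get
\begin{equation}\label{gauss}
R_p(U,V)=P_p\Big([D_U,D_V]+\big[[D_U,P_p],[D_V,P_p]\big]\Big)P_p .
\end{equation}
Here $[D_U,D_V]$ is a first order operator along the fibers, with coefficients polynomial in $p$. The kernel of $[D_U,P_p]$ is the covariant derivative of $P_p(x,y)$ along $(U^H(x),U^H(y))$, plus terms of order zero in $P_p(x,y)$. Thus \eqref{decay} follows from Proposition \ref{poly} by differentiating under the integrals in \eqref{gauss}.

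Let $x_0=(0,0)\in\cB$. After a linear change of $z$ and a change of frame of $L$, we have $\varphi(0,z)=|z|^2+\cO(|z|^3)$. Both changes are independent of $s$, so they do not affect \eqref{coef}. Let $\zeta$ be a cutoff on $\bC^n$ equal to $1$ near $0$. On the hyperplane bundle over $S\times\bP^n$, consider the metric
\[
\log(1+|z|^2)+\zeta(z/\delta)\big(\varphi(s,z)-\log(1+|z|^2)\big).
\]
At $s=0$ the fiberwise Hessian of the second term is $\cO(\delta)$. So this metric is fiberwise positive, once we fix $\delta$ small and then shrink $S$. It equals $\varphi$ near $x_0$. Take the trivial bundle of rank $\rk E$ on $S\times\bP^n$, and extend the germs at $x_0$ of $h^E$, $dv_X$, $\kappa$ and $T^HW$ by cutoffs. We obtain a product family that agrees with the given one on a neighborhood $\Omega\subset\cB$ of $x_0$.

Let $x$ be near $x_0$. All kernels in \eqref{gauss} are tempered. By Proposition \ref{loc}(a), the successive integration variables in $R_p(x,x)$ can be confined to compact subsets of $\Omega$, with a negligible error. By Proposition \ref{loc}(b), each kernel can then be replaced by that of the product family. It is therefore enough to prove (i) for the product.

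There $H_p$ is trivial. Put $h=e^{-p\varphi}\sh$ and $\Lambda=h^{-1}d_Sh$. In a constant frame of $H_p$, the entries of $GT_f$ are the integrals $\int u_\alpha^*hfu_\beta\,d\lambda$. Differentiating them gives
\[
G^{-1}d_SG=T_\Lambda,\qquad d_ST_f=T_{d_Sf+\Lambda f}-T_\Lambda T_f .
\]
So the connection \eqref{conn} is $d_S+T_\Gamma$, where we set
\[
\Gamma=-p\,\partial_S\varphi+a,\qquad \Gamma'=\Gamma-\Lambda=p\,\db_S\varphi+a' .
\]
These symbols are globally defined on $S\times\bP^n$. The curvature $d_ST_\Gamma+T_\Gamma\wedge T_\Gamma$ is exactly
\begin{equation}\label{exact}
R_p=T_{p\,\partial_S\db_S\varphi+d_Sa+a\wedge a}+T_{\Gamma'}\wedge T_\Gamma-T_{\Gamma'\wedge\Gamma}.
\end{equation}
(For $a=a'=0$ this is the formula for products used in \cite{Be09a}.) Inserting \eqref{JQ} gives \eqref{exp} for $l=0$, with the coefficients \eqref{coef}. The difference between $p^{-n-1}R_p(x,x)$ and a Borel sum of $\sum b_{2,r}p^{-r}$ is then tempered and $\cO(p^{-\infty})$. Hence it is negligible, which is \eqref{exp} for all $l$. Finally, by \eqref{J0},
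\[
b_{2,0}=\nu\big(\varphi_{\alpha\bar\beta}-\varphi_{\alpha\bar k}\varphi^{\bar kj}\varphi_{j\bar\beta}\big)\,ds_\alpha\wedge d\ov s_\beta\,\Id_E .
\]
This is \eqref{b0}, by the Schur complement formula for determinants.
\end{proof}

{\it A variational inequality.}
We turn to Theorem \ref{t2}. Call a smooth metric $\psi$ on $L$ \emph{$p$-admissible} if it makes $L^p\otimes F$ Nakano semipositive. A smooth strictly psh metric is $p$-admissible for large $p$. We use two known results.

First, since $W$ is K\"ahler, a $p$-admissible metric induces a Nakano semipositive $L^2$ metric on $H_p=\pi_*(K_{W/S}\otimes L^p\otimes F)$. This is \cite{Be09a} in rank one and \cite{MT} in general.

Second, let $\beta$ be a continuous $(1,1)$-form and $u$ a bounded $\beta$-psh function. On each relatively compact open set, $u$ is a decreasing limit of smooth $(\beta+\varepsilon_j\omega_0)$-psh functions, with $\varepsilon_j\downarrow0$ \cite[Theorem 2]{BK}.

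For the next two lemmas, $S$ is a neighborhood of the closed unit disc $\ov\Delta\subset\bC$, and $\varphi_0$ is any smooth strictly psh metric. Let $\cM$ be the set of continuous metrics on $L$ over $\ov\Delta$ that equal $\varphi_0$ over a neighborhood of $\partial\Delta$. For smooth $\psi$, define a measure $\mu_p(\psi)$ on $\pi^{-1}(\ov\Delta)$ by
\[
\int\chi\,d\mu_p(\psi)=\frac{\sqrt{-1}}{2\pi p^{n+1}}\int_\Delta\Tr\big[T_\chi R^{H_p}\big],
\]
where the right side is computed with $\psi$. It is positive if $\psi$ is $p$-admissible. If $G_\psi$ denotes the $L^2$ metric of $\psi$, then
\begin{equation}\label{mass}
\pi_*\mu_p(\psi)-\pi_*\mu_p(\varphi_0)=-p^{-n-1}dd^c\log\det(G_{\varphi_0}^{-1}G_\psi).
\end{equation}
So $\int d\mu_p(\psi)$ is the same for all smooth $\psi\in\cM$, and it is bounded in $p$ by Theorem \ref{t1}.

\begin{lem}\label{var}
There is a functional $\cE_p$ on the smooth elements of $\cM$ with $\cE_p(\varphi_0)=0$ and differential $\mu_p$. If $\psi$ is $p$-admissible, then for all smooth $\psi'\in\cM$,
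\begin{equation}\label{ineq}
\cE_p(\psi')-\cE_p(\psi)\leq\int(\psi'-\psi)\,d\mu_p(\psi).
\end{equation}
\end{lem}

\begin{proof}
Consider the smooth metrics $G$ on $H_p$ that equal $G_{\varphi_0}$ near $\partial\Delta$, and write $R^G$ for their curvature. Donaldson's functional $\cD$ \cite{Do} is defined on them by $\cD(G_{\varphi_0})=0$ and
\[
\frac d{dt}\cD(G_t)=-\frac{\sqrt{-1}}{2\pi}\int_\Delta\Tr\big[G_t^{-1}\dot G_t\,R^{G_t}\big].
\]
It is independent of the path, as on a closed curve, because variations have compact support. Put $\cE_p(\psi)=p^{-n-2}\cD(G_\psi)$. Since $G_\psi^{-1}\dot G_\psi=-pT_{\dot\psi}$, the differential of $\cE_p$ is $\mu_p$.

Write $G_{\psi'}=G_\psi e^A$ with $A$ self-adjoint, and let $G_t=G_\psi e^{tA}$. Then $\frac d{dt}R^{G_t}=\db\nabla_t^{1,0}A$, and $\nabla_t^{1,0}A$ is the $G_t$-adjoint of $\db A$. By Stokes' formula,
\[
\frac{d^2}{dt^2}\cD(G_t)=\frac{\sqrt{-1}}{2\pi}\int_\Delta\Tr\big[\db A\wedge\nabla_t^{1,0}A\big]\leq0 .
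\]
Therefore
\[
\cD(G_{\psi'})-\cD(G_\psi)\leq\frac{\sqrt{-1}}{2\pi}\int_\Delta\Tr\big[(-A)R^{G_\psi}\big].
\]
With Toeplitz operators taken for $\psi$, we have $e^A=T_{e^{-p(\psi'-\psi)}}$. The logarithm is operator concave. So Davis's inequality \cite{Da} gives $\log(PBP)\geq P(\log B)P$ on the range of an orthogonal projection $P$, for $B$ positive and invertible. Hence $-A\leq pT_{\psi'-\psi}$. As $\sqrt{-1}R^{G_\psi}\geq0$, this proves \eqref{ineq}.
\end{proof}

\begin{lem}\label{approx}
Let $\psi$ be a bounded psh metric that equals $\varphi_0$ near $\pi^{-1}(\partial\Delta)$. Let $f\in\cM$ satisfy $\psi\leq f$. For each $\eta>0$ there is a smooth strictly psh $\psi'\in\cM$ with $\psi-\eta\leq\psi'\leq f+\eta$.
\end{lem}

\begin{proof}
Say $\psi=f=\varphi_0$ for $|s|\geq r$, with $r<1$. Take smooth $\psi_j\downarrow\psi$ with $dd^c\psi_j\geq-\varepsilon_j\omega_0$, and let $\delta>0$. The metric $\tilde\psi=(1-2\varepsilon_j)\psi_j+2\varepsilon_j\varphi_0$ is strictly psh. By Dini's argument, $\psi-\delta\leq\tilde\psi\leq f+\delta$ for $j$ large.

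Choose a smooth $\vartheta(s)\in[-1,0]$, equal to $-1$ near $\{|s|\leq r\}$ and to $0$ near $\partial\Delta$. For small $\delta$, the metric $\varphi_0+5\delta\vartheta$ is strictly psh. Let $\psi'=\tilde\psi-2\delta$ for $|s|\leq r$. For $|s|\geq r$, let $\psi'$ be a regularized maximum of $\tilde\psi-2\delta$ and $\varphi_0+5\delta\vartheta$, equal to the maximum when they differ by at least $\delta$. Then $\psi'\in\cM$ is smooth and strictly psh, and $\psi-3\delta\leq\psi'\leq f+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
\emph{Step 1: reduction to smooth admissible metrics.}
We may take $\rho$ psh. When $\varphi$ is replaced by $\varphi+t\pi^*\rho$, both sides of \eqref{weak} are affine in $t$. On the left, $T_\chi$ is unchanged and $R^{H_p}$ changes by $pt\,\partial\db\rho$. On the right, higher powers of $\pi^*dd^c\rho$ contribute zero for degree reasons. So the cases $t=1,2$ imply the case $t=0$, and we may assume $\rho=0$.

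By regularization, Dini's theorem and convex combination with $\varphi_0$, the metric $\varphi$ is a uniform limit of smooth strictly psh metrics $\varphi^j$. In case (a) we can keep $dd^c\varphi^j\geq c\,\omega_0$ with $c>0$ fixed. In both cases, all $\varphi^j$ are $p$-admissible for $p\geq p_0$.

Fix such a $p$. The $L^2$ metrics $G_j$ of $\varphi^j$ converge locally uniformly to $G$. The entries of $G_j^{-1}$ are linear combinations of squared norms of holomorphic sections of $H_p^*$. These are psh functions that converge locally uniformly, so they converge in $W^{1,2}_{\rm loc}$. Hence $G_j^{-1}\partial G_j\to G^{-1}\partial G$ in $L^2_{\rm loc}$, and the curvatures converge as currents. Being semipositive, they have locally bounded mass and converge as measures (compare \cite{R}). The matrices of $T_\chi$ converge locally uniformly too.

This proves the first assertion. Now fix $\chi$ and a test form on $S$. By a diagonal argument, it suffices to prove \eqref{weak} with the left side computed for smooth $p$-admissible metrics $\varphi^{(p)}$ that tend uniformly to $\varphi$.

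\emph{Step 2: reduction to $q=1$.}
A test form of bidegree $(q-1,q-1)$ is a finite sum of forms $\eta(s)\,d\lambda(s')$, where $(s_1,s')$ is a linear coordinate system and $\eta$ has small support. Absorb $\eta$ into $\chi$. Each side of \eqref{weak} becomes the integral over $s'$ of the corresponding quantity for the family restricted to the disc $s'={\rm const}$. For the Bedford--Taylor product this follows by uniform approximation. The logarithm in \eqref{mass}, for $\psi=\varphi^{(p)}$, is $\cO(p^{n+1})$. By \eqref{mass} and Theorem \ref{t1}, the positive measures $\mu_p(\varphi^{(p)})$ of the slices have locally bounded mass, uniformly in $p$ and $s'$. Dominated convergence reduces us to one disc.

After rescaling, $\chi$ is supported over $\{|s|<1/4\}$ and $|\chi|\leq1$; we also take $\chi$ real. Add a large multiple of $|s|^2-1/8$ to $\varphi_0$. Then $\varphi_0<\varphi-2$ for $|s|\leq1/4$, and $\varphi_0>\varphi+2$ for $1/2\leq|s|\leq1$. Replace $\varphi$ and $\varphi^{(p)}$ by their regularized maxima with $\varphi_0$. Nothing changes over $\{|s|<1/4\}$. The curvature of a regularized maximum dominates a convex combination of the two curvatures, so admissibility is preserved for large $p$. We may thus assume $\varphi=\varphi^{(p)}=\varphi_0$ for $|s|\geq1/2$.

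\emph{Step 3: the limit of \eqref{ineq}.}
For psh $\psi\in\cM$, put
\[
\MA(\psi)=\frac{\rk E}{(n+1)!}(dd^c\psi)^{n+1},\qquad
\cE(\psi)=\int_0^1\!\!\int(\psi-\varphi_0)\MA\big(\varphi_0+t(\psi-\varphi_0)\big)\,dt .
\]
Both are continuous under uniform convergence \cite{BT}. Integration by parts gives the usual concavity inequality
\begin{equation}\label{conc}
\cE(\psi')-\cE(\psi)\leq\int(\psi'-\psi)\MA(\psi).
\end{equation}

Let $\psi\in\cM$ be smooth and strictly psh. Theorem \ref{t1} and dominated convergence in $t$ give $\cE_p(\psi)\to\cE(\psi)$. Applying \eqref{ineq} in both directions, we get for large $p$
\[
|\cE_p(\psi)-\cE_p(\varphi^{(p)})|\leq C\sup|\psi-\varphi^{(p)}|,
\]
with $C$ independent of $\psi$. By Lemma \ref{approx}, $\psi$ can be taken uniformly close to $\varphi$. Hence $\cE_p(\varphi^{(p)})\to\cE(\varphi)$.

Let $\mu$ be a weak limit of a subsequence of the positive measures $\mu_p(\varphi^{(p)})$, which have bounded mass. Passing to the limit in \eqref{ineq} gives
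\begin{equation}\label{lim}
\cE(\psi)-\cE(\varphi)\leq\int(\psi-\varphi)\,d\mu .
\end{equation}
By Lemma \ref{approx}, this holds for every psh $\psi\in\cM$.

\emph{Step 4: identification of $\mu$.}
Let $\psi_t$ be the largest psh metric on $\pi^{-1}(\Delta)$ below $\varphi+t\chi$. Take $\vartheta$ as in the proof of Lemma \ref{approx}, with $r=1/2$. For small real $t$, the metric $\varphi+|t|\vartheta$ is psh, so
\[
\varphi+|t|\vartheta\leq\psi_t\leq\varphi+t\chi .
\]
Thus $\psi_t=\varphi_0$ near the boundary and $|\psi_t-\varphi|\leq|t|$. Apply Lemma \ref{approx} to $\psi_t$ with $f=\varphi+t\chi$. Then $\psi'-\eta\leq\psi_t$ by maximality, so $|\psi'-\psi_t|\leq\eta$. Hence $\psi_t$ is continuous and lies in $\cM$.

By balayage \cite[\S9]{BT}, $\MA(\psi_t)$ vanishes on $\{\psi_t<\varphi+t\chi\}$. Using \eqref{conc} and \eqref{lim},
\[
t\int\chi\MA(\psi_t)=\int(\psi_t-\varphi)\MA(\psi_t)\leq\cE(\psi_t)-\cE(\varphi)\leq t\int\chi\,d\mu .
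\]
Divide by $t$ and let $t\to0$ from both sides. We obtain $\int\chi\,d\mu=\int\chi\MA(\varphi)$ for every limit $\mu$, which proves \eqref{weak}.
\end{proof}

{\it Remark}. Formula \eqref{b0} makes sense at degenerate points, but need not give the leading term there. Let $L$ be the hyperplane bundle on $X=\bP^1$, and let $E=K_X$, with $\sh=1$ on $\bC$ and $dv_X=d\lambda$ near $0$. Take a smooth radial metric $\psi$ that vanishes for $|z|\leq1$ and has positive curvature elsewhere. Then $\psi>0$ for $|z|>1$. Let $g=\ov z\,\zeta(|z|)$, where $\zeta$ is a cutoff equal to $1$ on $[0,2]$. The metric $\varphi=\psi+sg+\ov s\,\ov g$ is fiberwise semipositive for small $s$.

Formula \eqref{exact} needs no positivity. With $\kappa=0$ and $s=0$ it reads $R_p=p^2(T_{\ov g}T_g-T_{|g|^2})\,ds\wedge d\ov s$. The monomials are orthogonal and $T_g1=0$. So at $s=z=0$ the coefficient of $ds\wedge d\ov s$ in $p^{-2}R_p(x,x)$ is
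\[
-\frac{\int|g|^2e^{-p\psi}\,d\lambda}{\big(\int e^{-p\psi}\,d\lambda\big)^2}\longrightarrow-\frac1{2\pi},
\]
whereas \eqref{b0} would give $-1/\pi$.

We have not treated the transition at the boundary of $\cB$, discontinuous psh metrics, or the symplectic fibrations considered in \cite{MZ23}.

\end{document}
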